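\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{float}

\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\sst}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\left<#1\right>}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}

\title{Two intermediate cofinal types on $\omega_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Kuzeljevic and Todorcevic on intermediate cofinal types of cofinality $\aleph_2$.
The first uses the functions from $\omega_1$ to $\omega_1$, ordered pointwise.
The second uses the subsets of $\omega_2$ of order type less than $\omega^\omega$, ordered by inclusion.
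Only cardinal arithmetic is assumed, and for the second theorem CH is enough.
\end{abstract}

\maketitle

\begin{figure}[H]
\unitlength 0.7mm
\linethickness{0.5pt}
\begin{picture}(140,48)(0,0)
\put(10,4){\line(0,1){40}}
\put(80,4){\line(0,1){40}}
\multiput(10,4)(0,20){3}{\circle*{1.5}}
\multiput(80,4)(0,20){3}{\circle*{1.5}}
\put(13,4){\makebox(0,0)[l]{$\w_1\times\w_2$}}
\put(13,24){\makebox(0,0)[l]{$\w_1\times\w_2\times F$}}
\put(13,44){\makebox(0,0)[l]{$[\w_2]^{\le\w}$}}
\put(83,4){\makebox(0,0)[l]{$[\w_1]^{<\w}\times[\w_2]^{\le\w}$}}
\put(83,24){\makebox(0,0)[l]{$[\w_1]^{<\w}\times[\w_2]^{\le\w}\times I$}}
\put(83,44){\makebox(0,0)[l]{$[\w_2]^{<\w}$}}
\end{picture}
\caption{The two intervals, and a directed set inside each}\label{figure}
\end{figure}

\section{Introduction}

This note gives elementary proofs that the two intervals of the Tukey order shown in Figure \ref{figure} are non-empty under GCH.
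The comparison of directed sets by cofinal type goes back to Tukey \cite{tukey}.
Isbell \cite{isbell} found examples beyond the five types $1$, $\w$, $\w_1$, $\w\times\w_1$ and $[\w_1]^{<\w}$.
Todorcevic \cite{directed} proved that under PFA these five exhaust the directed sets of size at most $\aleph_1$, while under CH there are many more.

Kuzeljevic and Todorcevic \cite{kt} took up the case of cofinality $\aleph_2$.
They filled both intervals assuming GCH and a non-reflecting stationary set of ordinals of countable cofinality in $\w_2$.
Their first example is built from an $\aleph_2$-Souslin tree and the non-stationary ideal, and their second from a guessing sequence on the non-reflecting set.
Both are analysed with elementary submodels.
Shalev \cite{shalev} then determined, under GCH alone and for every $\aleph_n$, which intervals between successive simple types are empty.
In particular, the removal of the stationary set is due to him.

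The proofs below need no Souslin tree, guessing sequence or elementary submodel.
Each interval is filled by multiplying its lower end by a directed set that is defined outright, with no auxiliary choices.
Section \ref{prelim} fixes the terminology, and Section \ref{basic} reduces both theorems to the same two properties of the extra factor.
In Section \ref{first} we check them for the set $F$ of all functions from $\w_1$ to $\w_1$, ordered pointwise, and obtain:

\begin{theorem}\label{thmone}
 If $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, then
 \[\w_1\times\w_2<_T\w_1\times\w_2\times F<_T[\w_2]^{\le\w}.\]
\end{theorem}

In Section \ref{second} we check them for the set $I$ of all subsets of $\w_2$ whose order type is less than the countable ordinal $\w^\w$, ordered by inclusion, and obtain:

\begin{theorem}\label{thmtwo}
 If $2^{\aleph_0}=\aleph_1$, then
 \[[\w_1]^{<\w}\times[\w_2]^{\le\w}<_T[\w_1]^{<\w}\times[\w_2]^{\le\w}\times I<_T[\w_2]^{<\w}.\]
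\end{theorem}

Theorems 1.1 and 1.2 of \cite{kt} are stated with a cofinal subset $\mathfrak D$ of $[\w_2]^{\le\w}$ in place of $[\w_2]^{\le\w}$.
This does not change the cofinal types, so they follow from the two theorems above.

Several ingredients are borrowed.
The two properties in Lemma \ref{criterion} are in essence those checked in \cite{kt}, and they appear in general form in \cite[Section 2]{shalev}.
Lemma \ref{galvin} is Galvin's argument about clubs \cite{bhm}, written for functions.
Benhamou, Moore and Serafin \cite[Section 3.1]{bms} record the folklore fact that $F$ has the cofinal type of the club filter on $\w_1$, and note that by Galvin's theorem this type is not above $[\w_2]^{\le\w}$ under CH.
One cardinal lower, the functions from $\w$ to $\w$ are a classical example of the same kind (see \cite{isbell}).
Directed sets of countable sets of ordinals with restricted accumulation go back to \cite{directed}, and Lemma \ref{delta} begins with the usual proof of the $\Delta$-system lemma, a lemma also used in \cite{kt}.
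What we add is the diagonal argument showing that $F$ by itself can replace the Souslin tree, and the use of a bound on order type in place of guessing and non-reflection.
We have not compared these examples with the general constructions of \cite[Section 5]{shalev}, and we claim no priority for the weakened hypotheses.

\section{Preliminaries}\label{prelim}

A \emph{directed set} is a non-empty partial order in which every finite subset is \emph{bounded}, that is, has an upper bound.
Ordinals carry their usual order, families of sets are ordered by inclusion, and products are ordered coordinatewise.
Thus a subset of a product is bounded exactly when all its projections are.

A map between directed sets is \emph{Tukey} if it sends unbounded sets to unbounded sets.
We write $D\le_T E$ if there is a Tukey map from $D$ to $E$, and $D<_T E$ if moreover $E\nleq_T D$.
Tukey maps compose.
Each factor of a product is Tukey below the product, by the map that fills the other coordinates with fixed elements.

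The order type of a set of ordinals $x$ is $\otp(x)$.
The expressions $\w^n$, $\w^\w$ and $\tau\cdot\w$ always refer to ordinal arithmetic.
Countable sets may be finite.
Under CH we have $\aleph_1^{\aleph_0}=\aleph_1$, and so $\abs{[\w_2]^{\le\w}}=\aleph_2$, because countable subsets of $\w_2$ are bounded in $\w_2$.

The only result we quote is the pressing down lemma for the stationary set $S^2_1=\set{\alpha<\w_2:\cf(\alpha)=\w_1}$: if $h(\alpha)<\alpha$ for all $\alpha\in S^2_1$, then $h$ is constant on a set of size $\aleph_2$.

\section{Basic inequalities}\label{basic}

\begin{lemma}\label{criterion}
 Let $\theta$ be $\w$ or $\w_1$.
 Let $A$, $B$ and $E$ be directed sets of size at most $\aleph_2$ in which all subsets of size less than $\theta$ are bounded.
 Suppose that $\abs{A}=\aleph_1$, that all subsets of $B$ of size $\theta$ are bounded, and that $E$ has the following properties:
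 \begin{enumerate}
  \item[(a)] if $E=\bigcup_{\xi<\w_1}E_\xi$, then some $E_\xi$ has an unbounded subset of size $\theta$;
  \item[(b)] for every sequence $\seq{e_\alpha:\alpha<\w_2}$ in $E$ there is $J\sst\w_2$ of size $\theta$ such that $\set{e_\alpha:\alpha\in J}$ is bounded.
 \end{enumerate}
 Then $A\times B<_T A\times B\times E<_T[\w_2]^{<\theta}$.
\end{lemma}

\begin{proof}
 Put $D=A\times B\times E$, so that $A\times B\le_T D$ and $E\le_T D$.
 Unbounded subsets of $D$ have at least $\theta$ elements.
 Hence any injection of $D$ into the singletons of $\w_2$ witnesses $D\le_T[\w_2]^{<\theta}$.

 Let $t:E\to A\times B$ be any map.
 The $\aleph_1$ sets $t^{-1}(\set{a}\times B)$, for $a\in A$, cover $E$.
 By (a), one of them contains an unbounded set of size $\theta$.
 The image of this set is bounded, by the assumption on $B$.
 So $E\nleq_T A\times B$, and therefore $D\nleq_T A\times B$.

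 Let $t:[\w_2]^{<\theta}\to D$ be any map, and write $t(\set{\alpha})=(a_\alpha,b_\alpha,e_\alpha)$.
 There are $\aleph_2$ indices $\alpha$ with the same $a_\alpha$.
 By (b), among them is a set $J$ of size $\theta$ with $\set{e_\alpha:\alpha\in J}$ bounded.
 The set $\set{b_\alpha:\alpha\in J}$ is bounded as well, so $t$ sends the unbounded set $\set{\set{\alpha}:\alpha\in J}$ to a bounded set.
 Thus $[\w_2]^{<\theta}\nleq_T D$.
\end{proof}

\section{Directed set between $\w_1\times\w_2$ and $[\w_2]^{\le\w}$}\label{first}

Recall that $F$ consists of the functions from $\w_1$ to $\w_1$, with $f\le g$ if $f(\xi)\le g(\xi)$ for all $\xi<\w_1$.
A set $X\sst F$ is bounded exactly when $\set{f(\xi):f\in X}$ is countable for every $\xi<\w_1$.
In particular, countable subsets of $F$ are bounded.

\begin{lemma}\label{diagonal}
 If $F=\bigcup_{\xi<\w_1}F_\xi$, then some $F_\xi$ has an unbounded subset of size $\aleph_1$.
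\end{lemma}

\begin{proof}
 For some $\xi$ we have $\set{f(\xi):f\in F_\xi}=\w_1$.
 Otherwise, choosing $g(\xi)$ outside this set for each $\xi$ would give a function $g$ that lies in no $F_\xi$.
 Now take one member of $F_\xi$ for each value at $\xi$.
\end{proof}

\begin{lemma}\label{galvin}
 Assume CH.
 For every sequence $\seq{f_\alpha:\alpha<\w_2}$ in $F$ there is $J\sst\w_2$ of size $\aleph_1$ such that $\set{f_\alpha:\alpha\in J}$ is bounded.
\end{lemma}

\begin{proof}
 For a function $s$ from a countable ordinal to $\w_1$, let $J_s=\set{\alpha<\w_2:s\sst f_\alpha}$.
 There are only $\aleph_1$ such $s$, so some $\beta<\w_2$ belongs to no countable $J_s$.
 Then $J_{f_\beta\rest\xi}$ is uncountable for all $\xi<\w_1$, and we can recursively choose distinct $\alpha_\xi\in J_{f_\beta\rest\xi}$ for $\xi<\w_1$.
 For each $\eta<\w_1$ we have $f_{\alpha_\xi}(\eta)=f_\beta(\eta)$ whenever $\xi>\eta$, so $\set{f_{\alpha_\xi}(\eta):\xi<\w_1}$ is countable.
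 Hence $J=\set{\alpha_\xi:\xi<\w_1}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmone}]
 We have $\abs{F}=2^{\aleph_1}=\aleph_2$.
 By Lemmas \ref{diagonal} and \ref{galvin}, Lemma \ref{criterion} applies with $\theta=\w_1$, $A=\w_1$, $B=\w_2$ and $E=F$.
\end{proof}

\section{Directed set between $[\w_1]^{<\w}\times[\w_2]^{\le\w}$ and $[\w_2]^{<\w}$}\label{second}

Recall that $I=\set{x\sst\w_2:\otp(x)<\w^\w}$.
The members of $I$ are countable, and a set $X\sst I$ is bounded exactly when $\otp(\bigcup X)<\w^\w$.

The set $I$ is directed because of the classical fact that, when a set of type $\w^n$ is split into two parts, one part has type $\w^n$.
This is clear for $n=0$.
A set of type $\w^{n+1}$ consists of $\w$ consecutive blocks of type $\w^n$, and by induction one of the two parts meets infinitely many blocks in a set of type $\w^n$, so that part has type $\w^{n+1}$.
It follows that the union of two sets of type less than $\w^n$ has type less than $\w^n$.

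\begin{lemma}\label{singletons}
 If $I=\bigcup_{\xi<\w_1}I_\xi$, then some $I_\xi$ has a countably infinite unbounded subset.
\end{lemma}

\begin{proof}
 Some $I_\xi$ contains $\aleph_2$ singletons.
 The first $\w^\w$ of them have a union of order type $\w^\w$.
\end{proof}

\begin{lemma}\label{delta}
 Assume CH.
 For every sequence $\seq{x_\alpha:\alpha<\w_2}$ in $I$ there is a countably infinite $J\sst\w_2$ such that $\set{x_\alpha:\alpha\in J}$ is bounded.
\end{lemma}

\begin{proof}
 For $\alpha\in S^2_1$ we have $\sup(x_\alpha\cap\alpha)<\alpha$.
 By pressing down, this supremum takes the same value for $\aleph_2$ many $\alpha$.
 By CH, there are at most $\aleph_1$ possibilities for the pair $(x_\alpha\cap\alpha,\otp(x_\alpha))$ among these $\alpha$.
 So there are $r$, $\tau<\w^\w$ and $T\sst\w_2$ of size $\aleph_2$ such that $x_\alpha\cap\alpha=r$ and $\otp(x_\alpha)=\tau$ for all $\alpha\in T$.

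 Choose $\alpha_0<\alpha_1<\cdots$ in $T$ with $x_{\alpha_k}\sst\alpha_{k+1}$ for all $k<\w$.
 Then $\bigcup_{k<\w}x_{\alpha_k}$ is the union of the sets
 \[r,\quad x_{\alpha_0}\setminus\alpha_0,\quad x_{\alpha_1}\setminus\alpha_1,\quad\dots,\]
 each of which has type at most $\tau$ and lies entirely below the later ones.
 Its order type is therefore at most $\tau\cdot\w<\w^\w$, and $J=\set{\alpha_k:k<\w}$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
 By CH, $\abs{I}\le\abs{[\w_2]^{\le\w}}=\aleph_2$.
 By Lemmas \ref{singletons} and \ref{delta}, Lemma \ref{criterion} applies with $\theta=\w$, $A=[\w_1]^{<\w}$, $B=[\w_2]^{\le\w}$ and $E=I$.
\end{proof}

\end{document}
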